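\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\mathrm{p}}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\title{\bf\boldmath A six-parameter extension of the elliptic beta integral of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elliptic beta integral of type $G_2$ evaluated by Ito and Noumi has four free parameters.
A product formula with six free parameters which contains it is proved.
The integrand involves two copies of a kernel built from the elliptic analogue of the Gauss hypergeometric function.
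The same kernel satisfies a dual formula, in which the integration is of type $A_2$.
Together the two formulas transform the balanced $G_2$ integral with any larger number of parameters into an iterated integral of type $A_2$.
\end{abstract}

\section{Introduction}
Spiridonov's elliptic beta integral \cite{S01} is the evaluation
\begin{equation}\label{eq:beta}
\frac{(p;p)_\infty(q;q)_\infty}{2\,(2\pi\sqrt{-1})}\int_{\T}
\frac{\prod_{j=1}^6\Gamma(t_jw^{\pm1})}{\Gamma(w^{\pm2})}\frac{dw}{w}
=\prod_{1\le i<j\le6}\Gamma(t_it_j)
\qquad(|t_j|<1,\ t_1\cdots t_6=pq)
\end{equation}
over the unit circle $\T$. Here $0<|p|,|q|<1$, and we write
\begin{gather*}
(u;q)_\infty=\prod_{m\ge0}(1-q^mu),\qquad (u;p,q)_\infty=\prod_{m,n\ge0}(1-p^mq^nu),\\
\Gamma(u)=\frac{(pq/u;p,q)_\infty}{(u;p,q)_\infty},\qquad
\theta(u)=\theta(u;p)=(u;p)_\infty(p/u;p)_\infty .
\end{gather*}
Several arguments, or a double sign, stand for a product. We use the relations
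\begin{gather*}
\Gamma(qu)=\theta(u)\Gamma(u),\qquad \Gamma(u)\Gamma(pq/u)=1,\qquad
1/\Gamma(u^{\pm1})=\theta(u;p)\theta(u^{-1};q),\\
\theta(p/u)=\theta(u),\qquad \theta(pu)=\theta(u^{-1})=-u^{-1}\theta(u)
\end{gather*}
without comment.

Put $X=\{x\in(\C^*)^3\,|\,x_1x_2x_3=1\}$ and $\T^2=\{x\in X\,|\,|x_i|=1\}$.
The Weyl group $W$ of type $G_2$ acts on $X$ by permutations and by $x\mapsto x^{-1}$.
The elliptic measures of types $A_2$ and $G_2$ on $\T^2$ are
\[
d\mu(x)=\frac{(p;p)_\infty^2(q;q)_\infty^2}{6\,(2\pi\sqrt{-1})^2}\,
\frac{1}{\prod_{i\ne j}\Gamma(x_i/x_j)}\frac{dx_1}{x_1}\frac{dx_2}{x_2},
\qquad
d\nu(x)=\frac{d\mu(x)}{2\prod_{i=1}^3\Gamma(x_i^{\pm1})}.
\]
With $a_S=\prod_{r\in S}a_r$ we set
\[
\Phi(a;x)=\prod_{i=1}^3\Gamma(ax_i^{\pm1}),\qquad
M(a_1,\ldots,a_m)=\prod_{r=1}^m\frac{\Gamma(a_r^2)}{\Gamma(a_r)}
\prod_{\substack{S\subseteq\{1,\ldots,m\}\\|S|\ge2}}\Gamma(a_S).
\]
The following elliptic version of Gustafson's $q$-integral \cite{Gu} was conjectured by Ito, stated in \cite{SV10,SV11}, and proved by Ito and Noumi \cite[Theorem 1.2]{IN}.

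\begin{prop}[Ito--Noumi]\label{prop:IN}
If $|a_r|<1$ $(1\le r\le5)$ and $(a_1a_2a_3a_4a_5)^2=pq$, then
\begin{equation}\label{eq:IN}
\int_{\T^2}\prod_{r=1}^5\Phi(a_r;x)\,d\nu(x)=M(a_1,\ldots,a_5).
\end{equation}
\end{prop}
The factor $\Gamma(a_1\cdots a_5)$ on the right equals $1$ and is omitted in \cite{IN}.

Earlier extensions of \eqref{eq:IN} add further factors $\Phi(a_r;x)$, and they do not give product formulas.
Spiridonov and Vartanov \cite[\S13]{SV11} conjectured a transformation of such integrals into integrals of type $A$ with a symmetric tensor factor.
Ito and Takushi \cite{IT} found $q$-difference equations for a six-parameter extension of Gustafson's integral.
In this paper we add two free parameters to \eqref{eq:IN} while keeping a product on the right-hand side.

For $t_1\cdots t_8=p^2q^2$, let $V(t_1,\ldots,t_8)$ be the left-hand side of \eqref{eq:beta} with eight parameters in place of six, continued meromorphically from $|t_j|<1$.
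This is the elliptic analogue of the Gauss hypergeometric function \cite{S05,Ra10}.
For $b=(b_1,b_2,b_3)$, $x\in X$ and $\tau^2=b_1$ we define
\begin{equation}\label{eq:K}
K(b;x)=\frac{\Gamma(b_1)}{\Gamma(b_2b_3/b_1)}\prod_{i=1}^3\Gamma(b_2x_i,b_3x_i)\;
V\Big(\frac{\tau}{x_1},\frac{\tau}{x_2},\frac{\tau}{x_3},\tau,
\frac{b_2}{\tau},\frac{b_3}{\tau},\frac{pq}{b_2\tau},\frac{pq}{b_3\tau}\Big).
\end{equation}
The sign of $\tau$ does not matter.
We show in Section \ref{sec:2} that $K$ is symmetric in $b$, is $W$-invariant in $x$, and satisfies
\begin{equation}\label{eq:deg}
K(a_1,a_2,a_1a_2;x)=\frac{\Phi(a_1;x)\Phi(a_2;x)}{M(a_1,a_2)}.
\end{equation}
Throughout, $B=b_1b_2b_3$, $C=c_1c_2c_3$ and
\begin{equation}\label{eq:J}
J(a;b,c)=\frac{\Gamma(a^2)}{\Gamma(a)}\prod_{i=1}^3\Gamma(ab_i,ac_i)\prod_{i,j=1}^3\Gamma(b_ic_j,ab_ic_j).
\end{equation}
The main theorem is the following.

\begin{thm}\label{thm:main}
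Let $a,b_1,b_2,b_3,c_1,c_2,c_3\in\C^*$ have modulus less than $1$ and satisfy $a^2BC=pq$. Then
\begin{equation}\label{eq:main}
\int_{\T^2}\Phi(a;x)K(b;x)K(c;x)\,d\nu(x)=J(a;b,c).
\end{equation}
\end{thm}

Formula \eqref{eq:main} computes the image of $\Phi(a;x)K(b;x)$ under the integral transform with kernel $K$.
The next theorem recovers the function from its image.

\begin{thm}\label{thm:dual}
Suppose that $a^2Bt^3=pq$, $|t|>1$, $|at|<1$, $|b_it|<1$ $(i=1,2,3)$ and $|B|>|pq|$. Then, for $x\in\T^2$,
\begin{equation}\label{eq:dual}
\int_{\T^2}J(a;b,ty)\,K((ty)^{-1};x)\,d\mu(y)=\Phi(a;x)K(b;x).
\end{equation}
\end{thm}

Combining the two theorems, we can allow any number of factors $\Phi$.

\begin{thm}\label{thm:chain}
Let $n\ge2$, and suppose that $a_1,\ldots,a_n$, $b$, $c$, $t_1,\ldots,t_{n-1}$ satisfy
\[
a_1^2Bt_1^3=a_n^2Ct_{n-1}^{-3}=pq,\qquad a_r^2(t_r/t_{r-1})^3=pq\quad(1<r<n).
\]
For $y^{(1)},\ldots,y^{(n-1)}\in\T^2$ put $b^{(1)}=b$, $c^{(n)}=c$, and $c^{(r)}=t_ry^{(r)}$, $b^{(r+1)}=(t_ry^{(r)})^{-1}$ for $1\le r<n$.
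Assume that $|B|,|C|>|pq|$, and that all of $a_r$, $b_i$, $c_j$, $a_rb^{(r)}_i$, $a_rc^{(r)}_j$, $b^{(r)}_ic^{(r)}_j$ have modulus less than $1$. Then
\begin{equation}\label{eq:chain}
\int_{\T^2}K(b;x)K(c;x)\prod_{r=1}^n\Phi(a_r;x)\,d\nu(x)
=\int_{(\T^2)^{n-1}}\prod_{r=1}^nJ(a_r;b^{(r)},c^{(r)})\prod_{r=1}^{n-1}d\mu(y^{(r)}).
\end{equation}
\end{thm}

\noindent
{\bf Remark 1.} For $b=(a_1,a_2,a_1a_2)$, $c=(a_3,a_4,a_3a_4)$ and $a=a_5$ we have
\[
J(a;b,c)=\frac{M(a_1,\ldots,a_5)}{M(a_1,a_2)M(a_3,a_4)}.
\]
By \eqref{eq:deg}, Proposition \ref{prop:IN} is therefore the case $b_3=b_1b_2$, $c_3=c_1c_2$ of Theorem \ref{thm:main}.
\par\medskip\noindent
{\bf Remark 2.} Let $a\to0$ with $b,c,q$ fixed, so that $p\to0$. With $K_0$ as in \eqref{eq:K0} below, we obtain
\[
\int_{\T^2}K_0(b;x)K_0(c;x)\,d\nu(x)\Big|_{p=0}=\frac{(BC;q)_\infty}{\prod_{i,j=1}^3(b_ic_j;q)_\infty}.
\]
This has six free parameters. The specialization of $b,c$ in Remark 1 turns it into Gustafson's four-parameter integral.
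\par\medskip\noindent
{\bf Remark 3.} When both kernels are specialized by \eqref{eq:deg}, the function $V$ disappears from Theorem \ref{thm:chain}.
For $n=2$ the balancing condition becomes $(a_1a_2a_3)^2t^3=(a_4a_5a_6)^2t^{-3}=pq$, and the identity reads
\begin{align*}
\int_{\T^2}\prod_{r=1}^6\Phi(a_r;x)\,d\nu(x)
&=M(a_1,a_2,a_3)M(a_4,a_5,a_6)\\
&\quad\times\int_{\T^2}\prod_{j=1}^3\Big(\prod_{\emptyset\ne S\subseteq\{1,2,3\}}\!\!\Gamma(a_Sty_j)
\prod_{\emptyset\ne S\subseteq\{4,5,6\}}\!\!\Gamma(a_St^{-1}y_j^{-1})\Big)d\mu(y).
\end{align*}
The right-hand side is a type I integral of type $A_2$ with $7+7$ parameters.
It has no symmetric tensor factor, so this transformation differs from the one in \cite[\S13]{SV11}.
\par\medskip

The proof of Theorem \ref{thm:main} rests on the fact that $K(b;x)$ is an eigenfunction of a pencil of $q$-difference operators in $b$.
This gives two difference equations common to both sides of \eqref{eq:main}.
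We use Proposition \ref{prop:IN} as their initial condition, and do not reprove it.
The equations then yield \eqref{eq:main} for $b_3=q^kb_1b_2$, $c_3=q^lc_1c_2$ with $k+l$ even, and the identity theorem does the rest.

Several ingredients come from earlier work.
The points $\pt_{rs}$, $\pt^*_{rs}$ below and the coboundary method are those of \cite{IN}, and contiguous relations for $V$ are discussed in \cite{S05}.
Passing from discrete parameters to a continuous kernel by means of expansions at $p=0$ is an idea of Rains \cite{Ra18}, whose interpolation kernel satisfies a $BC_n$ relation of the same shape as \eqref{eq:main}.
Inverse pairs of elliptic integral transforms of types $A_n$ and $C_n$ were studied by Spiridonov and Warnaar \cite{SW}.

Section \ref{sec:2} collects the properties of $K$.
In Section \ref{sec:3} we state the $q$-difference equations, and in Section \ref{sec:4} we deduce Theorem \ref{thm:main} from them.
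The two lemmas behind these equations are proved in Section \ref{sec:5}.
In Section \ref{sec:6} we study the transform with kernel $K$ as a power series in $p$.
Theorems \ref{thm:dual} and \ref{thm:chain} follow in Section \ref{sec:7}.

\section{\boldmath The kernel $K(b;x)$}\label{sec:2}
We use two transformations of Spiridonov \cite[\S5, (i), (ii)]{S05}; see also \cite{Ra10}.
If $\varepsilon^2=t_1t_2t_3t_4/pq$, then
\begin{equation}\label{eq:T1}
V(t)=\prod_{1\le i<j\le4}\Gamma(t_it_j,t_{i+4}t_{j+4})\;
V(t_1/\varepsilon,\ldots,t_4/\varepsilon,\varepsilon t_5,\ldots,\varepsilon t_8).
\end{equation}
If $u^2=t_1t_2t_3t_4$ and $uv=pq$, then
\begin{equation}\label{eq:T2}
V(t)=\prod_{i,j=1}^4\Gamma(t_it_{j+4})\;V(u/t_1,\ldots,u/t_4,v/t_5,\ldots,v/t_8).
\end{equation}

\begin{lem}\label{lem:sym}
The function $K(b;x)$ is symmetric in $b_1,b_2,b_3$, is $W$-invariant in $x$, and satisfies \eqref{eq:deg}.
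\end{lem}
\proof
Symmetry in $x_1,x_2,x_3$ and in $b_2,b_3$ is clear.
Apply \eqref{eq:T2} to \eqref{eq:K} with $u=b_1$.
This replaces $x$ by $x^{-1}$, permutes the last four parameters, and produces the factor
$\prod_i\Gamma(b_2/x_i,b_3/x_i)/\Gamma(b_2x_i,b_3x_i)$. Hence $K(b;x)=K(b;x^{-1})$.

Next apply \eqref{eq:T1}, taking $\tau/x_1,\tau/x_2,\tau/x_3,pq/(b_2\tau)$ as the first four parameters, so that $\varepsilon^2=b_1/b_2$.
The new parameters are those of \eqref{eq:K} with $b_1$ and $b_2$ exchanged, and the factor is
\[
\frac{\Gamma(b_2)\Gamma(b_2b_3/b_1)}{\Gamma(b_1)\Gamma(b_1b_3/b_2)}\prod_{i=1}^3\frac{\Gamma(b_1x_i)}{\Gamma(b_2x_i)}.
\]
This proves the symmetry in $b_1,b_2$.

If $b_3=b_1b_2$, the sixth and seventh parameters have product $pq$ and cancel. By \eqref{eq:beta},
\[
V=\frac{\Gamma(b_2)}{\Gamma(b_1b_2,b_1^2)}\prod_{i=1}^3\frac{\Gamma(b_1x_i^{\pm1},b_2/x_i)}{\Gamma(b_1b_2x_i)},
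\]
which gives \eqref{eq:deg}. \qed

Let $\mathcal{G}$ be the space of $W$-invariant Laurent polynomials on $X$.

\begin{lem}\label{lem:hol}
Write $pq=\rho B$. Then $K(b;x)$ extends to a holomorphic function of $(b,\rho,q)$ on the domain
$|b_i|<1$, $|\rho|<1$, $|\rho B|<|q|<1$, including the points where $\rho B=0$.
It is locally bounded there, uniformly in $x\in\T^2$. Its Taylor coefficients in $(b,\rho)$ belong to $\mathcal{G}$.
\end{lem}
\proof
Let $\rho B\ne0$. By Lemma \ref{lem:sym} we may assume $|b_2|,|b_3|\le|b_1|$.
Write $V$ in \eqref{eq:K} as an integral.
Apart from $(p;p)_\infty(q;q)_\infty/\Gamma(w^{\pm2})$, which is holomorphic for $|p|,|q|<1$, the factors are the $\Gamma(u)$ with $u$ among
\[
b_1,\quad \rho b_1^2,\quad b_jx_i,\quad \tau w^{\pm1}/x_i,\quad \tau w^{\pm1},\quad
b_jw^{\pm1}/\tau,\quad \rho\tau b_jw^{\pm1}\qquad(j=2,3).
\]
If $|b_1|,|\rho|\le\sigma<1$ and $|w|=1$, then $|u|\le\sigma^{1/2}$ and $|pq/u|\le\sigma^{1/2}$ in each case.
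Thus $\T$ is an admissible contour, and $K$ is holomorphic where $\rho B\ne0$.
It is also locally bounded near $\rho B=0$, so Riemann's extension theorem applies.

Give $b_1,b_2,b_3,\rho$ degree one. Then $p$, $u$ and $pq/u$ are monomials of positive degree.
Hence each homogeneous component of $K$ is a Laurent polynomial in $x$. \qed

At $\rho=0$ the same formula gives, for $|b_2|,|b_3|\le|b_1|<1$,
\begin{equation}\label{eq:K0}
\begin{split}
K_0(b;x)&=\frac{(q,b_2b_3/b_1;q)_\infty}{2\,(2\pi\sqrt{-1})\,(b_1;q)_\infty\prod_i(b_2x_i,b_3x_i;q)_\infty}\\
&\quad\times\int_{\T}\frac{(w^{\pm2},b_2\tau w^{\pm1},b_3\tau w^{\pm1};q)_\infty}
{(\tau w^{\pm1},b_2w^{\pm1}/\tau,b_3w^{\pm1}/\tau;q)_\infty\prod_i(\tau w^{\pm1}/x_i;q)_\infty}\frac{dw}{w}.
\end{split}
\end{equation}

\section{\boldmath The six-parameter integral and its $q$-difference equations}\label{sec:3}
Let $I(a;b,c)$ be the left-hand side of \eqref{eq:main}.
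In this section and the next we regard $a,b,c,q$ as independent variables, and evaluate $I$ and $J$ with $p=a^2BC/q$.
Both functions are then holomorphic on the connected domain
\begin{equation}\label{eq:domain}
|a|<1,\quad |b_i|<1,\quad |c_i|<1,\quad |a^2BC|<|q|<1,
\end{equation}
including the points where $aBC=0$.
For the kernels this is Lemma \ref{lem:hol}, with $\rho=a^2C$ and $\rho=a^2B$.
For each remaining factor $\Gamma(u)^{\pm1}$ of $\Phi(a;x)$ or $J$, both $u$ and $pq/u$ are nonconstant monomials in $a,b,c$ with nonnegative exponents, up to a factor of modulus one.

Let $\mathcal{F}$ be the space of $W$-invariant holomorphic functions on $X$ such that
\begin{equation}\label{eq:QP}
\phi(px_1,p^{-1}x_2,x_3)=\frac{x_2}{px_1}\,\phi(x).
\end{equation}
By \eqref{eq:QP} and its permutations, the Laurent coefficients of $\phi$ are determined by those of $1$, $x_1$ and $x_1^{-1}$. The last two are equal, so $\dim\mathcal{F}\le2$.
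The two independent elements
\[
\phi_+(x)=\prod_{i=1}^3\theta(p^{1/2}x_i),\qquad \phi_-(x)=\prod_{i=1}^3\theta(-x_i)
\]
therefore form a basis. Put $\pt^*(u,v)=(u,1/v,v/u)\in X$, and note that $\pt^*(u,v)$ and $\pt^*(v,u)$ lie in the same $W$-orbit.
For $\phi\in\mathcal{F}$ we define
\begin{equation}\label{eq:D}
D^b_\phi=\sum_{i=1}^3\frac{\phi(\pt^*(b_j,b_k))}{\theta(b_i/b_j,b_i/b_k)}\,T_{q,b_i}
\qquad(\{i,j,k\}=\{1,2,3\}),
\end{equation}
where $T_{q,b_i}$ replaces $b_i$ by $qb_i$.

\begin{prop}\label{prop:qDE}
Let $a,b_i,c_i$ be generic and of modulus less than $1$, and put $p=a^2BC$. For every $\phi\in\mathcal{F}$, the function $E=I-J$ satisfies
\begin{equation}\label{eq:qDE}
D^b_\phi E=D^c_\phi E.
\end{equation}
\end{prop}
All six values of $E$ in \eqref{eq:qDE} are balanced with this same $p$.
The proposition therefore follows from the next two lemmas, in which $p$ and $q$ are fixed. Their proofs are postponed to Section \ref{sec:5}.

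\begin{lem}\label{lem:eigen}
For $\phi\in\mathcal{F}$ we have $D^b_\phi K(b;x)=\phi(x)K(b;x)$.
\end{lem}

\begin{lem}\label{lem:kernel}
For $\phi\in\mathcal{F}$ and $a^2BC=p$ we have $D^b_\phi J(a;b,c)=D^c_\phi J(a;b,c)$.
\end{lem}
Indeed, by Lemma \ref{lem:eigen} both $D^b_\phi I$ and $D^c_\phi I$ equal
$\int_{\T^2}\phi(x)\Phi(a;x)K(b;x)K(c;x)\,d\nu(x)$.

\section{Induction and analytic continuation}\label{sec:4}
For $k,l\ge0$, let $E_{k,l}$ be the function of $a_1,\ldots,a_5,q$ obtained from $E$ by setting
\begin{equation}\label{eq:locus}
b=(a_1,a_2,q^ka_1a_2),\qquad c=(a_3,a_4,q^la_3a_4),\qquad a=a_5.
\end{equation}
Proposition \ref{prop:IN} and Remark 1 say that $E_{0,0}=0$.
Exchanging $(a_1,a_2)$ with $(a_3,a_4)$ turns $E_{k,l}$ into $E_{l,k}$.

We put $\pt_{rs}=(a_r,a_s,a_r^{-1}a_s^{-1})$, $\pt^*_{rs}=\pt^*(a_r,a_s)$ and
\[
[x,x']=\phi_+(x)\phi_-(x')-\phi_-(x)\phi_+(x').
\]
Then $[\,\cdot\,,x']$ is an element of $\mathcal{F}$ vanishing at $x'$.
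The bracket is holomorphic in $p^{1/2}$ on the unit disc, and
\begin{equation}\label{eq:p=0}
[x,x']\big|_{p=0}=\chi(x')-\chi(x),\qquad \chi(x)=\sum_{i=1}^3(x_i+x_i^{-1}).
\end{equation}
Since $q$ is allowed to vary, $p,a_1,\ldots,a_5$ are independent local coordinates in what follows.
By \eqref{eq:p=0}, the brackets $[\pt^*_{12},\pt^*_{34}]$, $[\pt^*_{12},\pt_{34}]$ and $[\pt^*_{34},\pt_{34}]$ are generically nonzero.

\begin{lem}\label{lem:step}
Let $k\ge1$, $l\ge0$, and suppose that $E_{k',l'}=0$ for all $k',l'\ge0$ with $k'+l'=k+l-1$.
Put $p=q^{k+l}(a_1\cdots a_5)^2$. Then
\begin{equation}\label{eq:step}
\frac{\phi(\pt^*_{12})}{\theta(q^ka_1,q^ka_2)}E_{k+1,l}=\frac{\phi(\pt^*_{34})}{\theta(q^la_3,q^la_4)}E_{k,l+1}.
\end{equation}
This holds for every $\phi\in\mathcal{F}$ if $l\ge1$, and for $\phi=[\,\cdot\,,\pt_{34}]$ if $l=0$.
\end{lem}
\proof
Evaluate \eqref{eq:qDE} at \eqref{eq:locus}. The terms with $T_{q,b_3}$ and $T_{q,c_3}$ are the two sides of \eqref{eq:step}.
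The terms with $T_{q,b_1}$, $T_{q,b_2}$ contain values of $E_{k-1,l}$, and vanish.
If $l\ge1$, the terms with $T_{q,c_1}$, $T_{q,c_2}$ contain values of $E_{k,l-1}$, and vanish too.
If $l=0$, their coefficients vanish, because $\pt^*(c_2,c_3)$ and $\pt^*(c_1,c_3)$ are then permutations of $\pt_{34}$. \qed

For $k+l=1$ there is only one equation, so the first step needs a separate argument.

\begin{lem}\label{lem:base}
We have $E_{2,0}=E_{1,1}=E_{0,2}=0$.
\end{lem}
\proof
From \eqref{eq:J},
\[
M(a_3,a_4)\,J(a_5;b,(a_3,a_4,a_3a_4))=M(a_3,a_4,a_5)\prod_{\emptyset\ne S\subseteq\{3,4,5\}}\prod_{i=1}^3\Gamma(a_Sb_i).
\]
Together with \eqref{eq:deg}, this shows that $e=M(a_3,a_4)E_{2,0}$ is symmetric in $a_3,a_4,a_5$, as well as in $a_1,a_2$.
Take $p^{1/2}=q^{1/2}a_1\cdots a_5$ and put
\[
v_{rs}=\frac{\theta(a_r,a_s)}{M(a_r,a_s)[\pt^*_{rs},\pt_{rs}]},\qquad
m_{12}=\frac{e}{v_{12}\,\theta(qa_1,qa_2)}.
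\]
The function $m_{12}$ has the same symmetry as $e$. Permuting the variables therefore defines $m_{rs}$ for each unordered pair $\{r,s\}$.
Equation \eqref{eq:step} with $(k,l)=(1,0)$ reads
\begin{equation}\label{eq:E11}
E_{1,1}=v_{12}v_{34}\,[\pt^*_{12},\pt_{34}]\,m_{12}.
\end{equation}
The left-hand side is unchanged when $(a_1,a_2)$ and $(a_3,a_4)$ are exchanged. Hence
\[
[\pt^*_{rs},\pt_{r's'}]\,m_{rs}=[\pt^*_{r's'},\pt_{rs}]\,m_{r's'}
\]
for any two disjoint pairs.

Suppose that $m_{12}$ is not identically zero. Then no $m_{rs}$ is. Multiplying the last relation around the cycle $12,34,15,23,45,12$ gives
\begin{align*}
&[\pt^*_{12},\pt_{34}][\pt^*_{34},\pt_{15}][\pt^*_{15},\pt_{23}][\pt^*_{23},\pt_{45}][\pt^*_{45},\pt_{12}]\\
&\qquad=[\pt^*_{34},\pt_{12}][\pt^*_{15},\pt_{34}][\pt^*_{23},\pt_{15}][\pt^*_{45},\pt_{23}][\pt^*_{12},\pt_{45}].
\end{align*}
This holds on an open set of $(p^{1/2},a_1,\ldots,a_5)$, and so for all $|p|<1$ and all $a_r\in\C^*$.
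Take $p=0$ and $(a_1,a_2,a_3,a_4)=(2,8,2,4)$.
The left-hand side vanishes, since $\pt^*_{12}=(2,\frac18,4)$ is a permutation of $\pt_{34}$.
The first factor on the right is $\chi(2,8,\frac1{16})-\chi(2,\frac14,2)\ne0$.
In each of the other four factors exactly one point depends on $a_5$, so these factors tend to infinity with $a_5$.
This is a contradiction. Thus $m_{12}=0$, which gives $E_{2,0}=E_{0,2}=0$, and $E_{1,1}=0$ by \eqref{eq:E11}. \qed

\begin{lem}\label{lem:even}
We have $E_{k,l}=0$ whenever $k+l$ is even.
\end{lem}
\proof
Let $n\ge4$ be even, and assume the assertion for index sum $n-2$.
For $k,l\ge1$ with $k+l=n-1$, take $\phi=[\,\cdot\,,\pt^*_{34}]$ and $\phi=[\,\cdot\,,\pt^*_{12}]$ in \eqref{eq:step}.
We get $E_{k+1,l}=E_{k,l+1}=0$. Hence $E_{j,n-j}=0$ for $1\le j\le n-1$.
Now \eqref{eq:step} with $(k,l)=(n-1,0)$ gives $E_{n,0}=0$, and $E_{0,n}=0$ by symmetry. \qed

\medskip\noindent
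{\bf Proof of Theorem \ref{thm:main}.}
Fix $q$ and small nonzero values of $a,b_1,b_2,c_1,c_2$.
Then $E$ is holomorphic in $(b_3,c_3)$ on the whole unit bidisc.
By Lemma \ref{lem:even} it vanishes at $(q^{2k}b_1b_2,q^{2l}c_1c_2)$ for all $k,l\ge0$.
Both sequences converge to $0$, so the identity theorem, applied in each variable, shows that $E$ vanishes on the bidisc.
Since the domain \eqref{eq:domain} is connected, $E=0$ throughout. \qed

\section{Proof of Lemmas \ref{lem:eigen} and \ref{lem:kernel}}\label{sec:5}
\noindent
{\bf Proof of Lemma \ref{lem:eigen}.}
Put
\[
(s_1,\ldots,s_8)=\Big(\frac{\tau}{x_1},\frac{\tau}{x_2},\frac{\tau}{x_3},\tau,
\frac{b_2}{\tau},\frac{b_3}{\tau},\frac{p}{b_2\tau},\frac{p}{b_3\tau}\Big),
\qquad s_1\cdots s_8=p^2.
\]
By meromorphic continuation we may assume that $b$ is generic and that all $|s_j|<1$. Set
\[
\Psi(w)=\frac{\prod_{j}\Gamma(s_jw^{\pm1})}{\Gamma(w^{\pm2})},\qquad
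e_j(w)=\theta(s_jw^{\pm1}),\qquad
\la g\ra=N\int_\T g(w)\Psi(w)\frac{dw}{w},
\]
where $N$ is the factor in front of the integral in \eqref{eq:K}. Then
\begin{equation}\label{eq:three}
K=\la e_7e_8\ra,\qquad
T_{q,b_2}K=\frac{\prod_i\theta(b_2x_i)}{\theta(b_2b_3/b_1)}\la e_5e_8\ra,\qquad
T_{q,b_3}K=\frac{\prod_i\theta(b_3x_i)}{\theta(b_2b_3/b_1)}\la e_6e_7\ra.
\end{equation}
Let $f(w)=w^{-1}\prod_j\theta(s_jw)/\theta(w^2)$ and $h(w)=f(w)+f(w^{-1})$. The function
\[
\Psi(w)f(w^{-1})=w\,\theta(w^2;q)\prod_{j=1}^8\Gamma(s_jw,qs_j/w)
\]
is holomorphic for $|q|\le|w|\le1$, and its value at $qw$ is $-\Psi(w)f(w)$. Cauchy's theorem gives $\la h\ra=0$.

We have $h(w^{-1})=h(w)$ and $h(pw)=p^{-2}w^{-4}h(w)$.
A function with these properties has even order at the points $w^2\in p^{\mathbb{Z}}$. The poles of $h$ are at most simple and lie at these points, so $h$ is holomorphic on $\C^*$.
The holomorphic functions with these properties form a space of dimension three.
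Evaluation at $s_7,s_8,s_5$ shows that $e_5e_8$, $e_6e_7$, $e_7e_8$ are a basis. Write
\begin{equation}\label{eq:h}
h=\lambda\,e_7e_8+\lambda_2\,e_5e_8+\lambda_3\,e_6e_7,
\end{equation}
and note that $h(s_j)=s_j^{-1}\prod_{k\ne j}\theta(s_js_k)$. Setting $w=s_7$ and $w=s_8$, we find
\[
\lambda_j=-\beta_j\,\frac{\prod_i\theta(b_jx_i)}{\theta(b_2b_3/b_1)}\qquad(j=2,3),
\]
with nonzero $\beta_j$ independent of $x$. By \eqref{eq:three}, the equation $\la h\ra=0$ becomes
\begin{equation}\label{eq:contig}
\lambda(x)K=\beta_2T_{q,b_2}K+\beta_3T_{q,b_3}K.
\end{equation}
Setting $w=s_5$ in \eqref{eq:h}, we find
\[
\lambda(x)=\alpha\prod_{i=1}^3\theta(b_2/x_i)
+\frac{\beta_3\,\theta(b_3/b_2)}{\theta(b_2b_3,b_1b_3/b_2)}\prod_{i=1}^3\theta(b_3x_i),
\]
with $\alpha$ independent of $x$.
Thus $\lambda$ is holomorphic on $X$ and satisfies \eqref{eq:QP}. It is $W$-invariant by \eqref{eq:contig} and Lemma \ref{lem:sym}, so $\lambda\in\mathcal{F}$.
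The last formula and its analogue for $w=s_6$ give
\begin{gather*}
\lambda(\pt^*(b_2,b_3))=0,\\
\lambda(\pt^*(b_2,b_1))=\beta_3\,\theta(b_3/b_1,b_3/b_2),\qquad
\lambda(\pt^*(b_3,b_1))=\beta_2\,\theta(b_2/b_1,b_2/b_3).
\end{gather*}
Hence \eqref{eq:contig} is the assertion of the lemma for $\phi=\lambda$, at the given point $b$.

Exchanging $b_1$ and $b_2$, we obtain the assertion for an element $\lambda'\in\mathcal{F}$ with $\lambda'(\pt^*(b_2,b_3))\ne0$.
Since $\lambda\ne0$ vanishes at that point, $\lambda$ and $\lambda'$ span $\mathcal{F}$. The assertion is linear in $\phi$, so the lemma follows. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{lem:kernel}.}
We must show that $Z=Y(b,c)-Y(c,b)$ vanishes when $a^2BC=p$, where
\[
Y(b,c)=\sum_{i=1}^3\phi(\pt^*(b_j,b_k))\,
\frac{\theta(ab_i)\prod_{m=1}^3\theta(b_ic_m,ab_ic_m)}{\theta(b_i/b_j,b_i/b_k)}.
\]
Fix generic $a,c$ and regard $Z$ as a function of $b$, with $B$ fixed. We first claim that
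\begin{equation}\label{eq:Z}
Z(pb_1,p^{-1}b_2,b_3)=\Big(\frac{b_2}{pb_1}\Big)^2Z(b).
\end{equation}
This is clear for each term of $Y(c,b)$. In $Y(b,c)$, the value of $\phi$, the numerator and the denominator acquire the following factors:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \phi & \mbox{numerator} & \mbox{denominator}\\ \hline
i=1 & b_2^2/(pb_3) & -b_2^2b_3^2/(p^2b_1^5) & -b_2^2b_3/(pb_1^3)\\
i=3 & b_2^3/(pb_1)^3 & 1 & b_2/(pb_1)
\end{array}
\]
The first row uses $a^2BC=p$. The case $i=2$ follows from $i=1$ by symmetry. This proves \eqref{eq:Z}.

The function $Z$ has at most simple poles, along $b_i/b_j\in p^{\mathbb{Z}}$.
It has none along $b_i=b_j$ because it is symmetric, and then none at all by \eqref{eq:Z}.
For fixed $b_3$ it is thus a theta function of order four in $b_1$. So it vanishes identically if it has five zeros that are distinct modulo $p^{\mathbb{Z}}$.

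Take $b_3=1/c_3$. If $ab_2c_2=1$, then $ab_1c_1=p$ and all six terms of $Z$ vanish.
If $b_2=1/c_2$, then $a^2b_1c_1=p$ and only two terms remain:
\[
Z=\theta(b_1c_1,ab_1c_1)\Big(\phi(\pt^*(b_2,b_3))\,\theta(ab_1,ab_1c_2,ab_1c_3)
-\phi(\pt^*(c_2,c_3))\,\theta(ac_1,ac_1/c_2,ac_1/c_3)\Big).
\]
This is zero, because $\pt^*(b_2,b_3)=\pt^*(c_2,c_3)^{-1}$ and $\theta(p/u)=\theta(u)$.
By symmetry, $Z$ also vanishes for $b_2=1/c_1$, $b_1=1/c_1$ and $b_1=1/c_2$.
We have found five zeros, so $Z=0$ whenever $b_3=1/c_3$.

By symmetry again, $Z=0$ whenever some $b_ic_m=1$. For generic $b_3$ this gives six zeros in $b_1$, and so $Z=0$. \qed

\section{\boldmath Integral transform $U_t$}\label{sec:6}
In this section $q$ is fixed. Let $\mathcal{A}$ be the space of symmetric Laurent polynomials on $X$.
For $g\in\mathcal{A}$, $0<|t|<1$ and small $p$ we put
\[
U_tg(x)=\int_{\T^2}K(ty;x)\,g(y^{-1})\,d\mu(y).
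\]
By Lemma \ref{lem:hol} this is holomorphic at $p=0$.

Let $\mathcal{P}$ be the space of symmetric Laurent polynomials in three independent variables $b_1,b_2,b_3$.
For $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2\ge0$, let $P_\lambda\in\mathcal{P}$ be the Macdonald polynomial with parameters $(q,0)$. It is homogeneous of degree $|\lambda|=\lambda_1+\lambda_2$.
We recall from \cite[Chapter VI, \S4]{Mac} that the $B^mP_\lambda$ $(m\in\mathbb{Z})$ form a basis of $\mathcal{P}$, and that
\begin{equation}\label{eq:Mac}
D_0P_\lambda=P_\lambda,\qquad D_0=\sum_{i=1}^3\prod_{j\ne i}\frac{1}{1-b_i/b_j}\,T_{q,b_i}.
\end{equation}
The restrictions of the $P_\lambda$ to $X$ form a basis of $\mathcal{A}$.

\begin{lem}\label{lem:poly}
Each Taylor coefficient of $U_tg$ in $p$ belongs to $\mathcal{G}[t^{\pm1}]$.
At $p=0$ we have $U_tP_\lambda=t^{|\lambda|}Q_\lambda$, with $Q_\lambda\in\mathcal{G}$ independent of $t$.
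\end{lem}
\proof
For $g\in\mathcal{P}$ put
\[
\Lambda g=\frac{1}{2\pi\sqrt{-1}}\int_{|t|=1/2}\frac{dt}{t}\int_{\T^2}K(ty;x)\,g((ty)^{-1})\,d\mu(y).
\]
If $g$ is homogeneous of degree $d$, then $U_{\omega t}g=\omega^dU_tg$ for $\omega^3=1$. The Laurent expansion of $U_tg$ is therefore
\begin{equation}\label{eq:Laurent}
U_tg=\sum_{m\in\mathbb{Z}}t^{d+3m}\Lambda(B^mg).
\end{equation}
At each order in $p$, only finitely many Taylor coefficients of $K$ contribute to $\Lambda g$. So the coefficients of $\Lambda g$ lie in $\mathcal{G}$.

Up to a constant, $\Lambda g$ is the average of $K(b;x)g(b^{-1})\Delta(b)$ over the torus $|b_i|=1/2$, where $\Delta(b)=\prod_{i\ne j}\Gamma(b_i/b_j)^{-1}$.
The function $\Delta(b)/\theta(b_i/b_j,b_i/b_k)$ is holomorphic on $(\C^*)^3$, and the substitution $b_i\to b_i/q$ turns it into $\Delta(b)/\theta(b_j/b_i,b_k/b_i)$.
Moreover, $\phi(\pt^*(b_j,b_k))$ is independent of $b_i$ and unchanged by $b\to b^{-1}$.
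For $|p|<1/8$, Lemma \ref{lem:hol} and Cauchy's theorem thus allow us to move $D^b_\phi$ from $K$ to $g$. By Lemma \ref{lem:eigen},
\begin{equation}\label{eq:inter}
\phi_+\,\Lambda g=\Lambda(D^b_{\phi_+}g).
\end{equation}
Expand $\Lambda=\sum p^{n/2}\Lambda_n$, $D^b_{\phi_+}=\sum p^{n/2}D_n$ and $\phi_+=\sum p^{n/2}\phi_n$.
Here $\phi_0=1$, and $D_0$ is the operator in \eqref{eq:Mac}.
Each $D_n$ preserves $\mathcal{P}$, since a symmetric function cannot have a simple pole along $b_i=b_j$. Also $D_n(B^mg)=q^mB^mD_ng$.
Hence \eqref{eq:inter} gives
\[
(1-q^m)\Lambda_n(B^mP_\lambda)=\sum_{j=1}^n\Big(q^m\Lambda_{n-j}(B^mD_jP_\lambda)-\phi_j\,\Lambda_{n-j}(B^mP_\lambda)\Big).
\]
For $n=0$ we get $\Lambda_0(B^mP_\lambda)=0$ unless $m=0$.
By induction on $n$, for every $g\in\mathcal{P}$ we have $\Lambda_n(B^mg)=0$ for all but finitely many $m$.
The lemma now follows from \eqref{eq:Laurent}. \qed

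Thus $U_tg$ is defined for every $t\in\C^*$ as a formal power series in $p$.

\begin{lem}\label{lem:Parseval}
For $g,h\in\mathcal{A}$ and $t\in\C^*$ we have, as formal power series in $p$,
\begin{equation}\label{eq:Parseval}
\int_{\T^2}(U_tg)(U_{1/t}h)\,d\nu=\int_{\T^2}g(y^{-1})h(y)\,d\mu(y).
\end{equation}
\end{lem}
\proof
By Lemma \ref{lem:poly} it suffices to treat $|t|=1$. Let $0<\sigma<1$, $s=\sigma^2$ and $a=(pq)^{1/2}\sigma^{-3}$.
For small $p$, Theorem \ref{thm:main} gives
\[
\int_{\T^2}\Phi(a;x)(U_{\sigma t}g)(U_{\sigma/t}h)\,d\nu
=\int_{\T^2}\!\int_{\T^2}J(a;\sigma ty,\sigma z/t)\,g(y^{-1})h(z^{-1})\,d\mu(z)\,d\mu(y).
\]
We expand in powers of $p^{1/2}$ and let $\sigma\to1$ in each coefficient.
On the left the coefficients are Laurent polynomials in $\sigma$, and $\Phi((pq)^{1/2};x)=1$. So the limit is the left-hand side of \eqref{eq:Parseval}.

On the right we have $\Gamma(a^2)=1/\Gamma(s^3)$.
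Put $\tilde\Gamma(u)=(1-u)\Gamma(u)$, so that $1/\tilde\Gamma(1)=(p;p)_\infty(q;q)_\infty$.
Let $d\omega$ be the probability measure on $\T^2$ in Weyl's integration formula for $SU(3)$. Then
\[
J\,d\mu(z)=\frac{1-s^3}{\prod_{i,j}(1-sy_iz_j)}\,H\,d\omega(z),
\]
where
\[
H=\frac{\prod_{i,j}\tilde\Gamma(sy_iz_j)}{\tilde\Gamma(s^3)\,\tilde\Gamma(1)^2\prod_{i\ne j}\tilde\Gamma(z_i/z_j)}\cdot
\frac{\prod_i\Gamma(a\sigma ty_i,a\sigma z_i/t)\prod_{i,j}\Gamma(asy_iz_j)}{\Gamma(a)}.
\]
The function $H$ is symmetric in $z$, and holomorphic near $p^{1/2}=0$, $\sigma=1$, $y,z\in\T^2$.
For $\sigma=1$ and $z=y^{-1}$ both fractions equal $1$, the second because $a^2=pq$.

By the Cauchy identity for Schur functions,
\[
\frac{1-s^3}{\prod_{i,j}(1-sy_iz_j)}=\sum_{\lambda_1\ge\lambda_2\ge0}s^{|\lambda|}\chi_\lambda(y)\chi_\lambda(z),
\]
where the $\chi_\lambda$ are the irreducible characters of $SU(3)$.
Each coefficient of $H\,h(z^{-1})$ in $p^{1/2}$ is an analytic class function of $z$. Its character coefficients decay exponentially, uniformly in $y$ and in $\sigma$ near $1$.
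The inner integral therefore tends uniformly to the value of $H\,h(z^{-1})$ at $\sigma=1$, $z=y^{-1}$, which is $h(y)$. \qed

The pairing on the right of \eqref{eq:Parseval} is nondegenerate on $\mathcal{A}$ at $p=0$.
Indeed, if $h$ pairs to zero with every $g$, then all Fourier coefficients of the symmetric function $h(y)\prod_{i\ne j}(y_i/y_j;q)_\infty$ vanish.

\begin{lem}\label{lem:basis}
The $Q_\lambda$ form a basis of $\mathcal{G}$.
\end{lem}
\proof
They are linearly independent by Lemma \ref{lem:Parseval} at $p=0$.
Define the width of a monomial $x_1^{m_1}x_2^{m_2}x_3^{m_3}$ on $X$ to be $\max m_i-\min m_i$; it is subadditive under multiplication.
Let $\mathcal{G}_d\subset\mathcal{G}$ consist of the elements whose monomials have width at most $d$.
The orbit sums of $x_1^{\lambda_1}x_3^{-\lambda_2}$ with $|\lambda|\le d$ form a basis of $\mathcal{G}_d$.
By counting dimensions, it suffices to show that $Q_\lambda\in\mathcal{G}_{|\lambda|}$.
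For this it is enough that the part of $K_0(b;x)$ of degree $d$ in $b$ has width at most $d$.

This bound is clear for the factor in front of the integral \eqref{eq:K0}. In the integrand we use
\[
\frac{1}{(uw^{\pm1};q)_\infty}=\sum_{m\ge0}\frac{H_m(w)}{(q;q)_m}u^m,\qquad u=\tau/x_i.
\]
Here $H_m$ is the continuous $q$-Hermite polynomial. It has degree $m$ in $w+w^{-1}$, and is orthogonal to all polynomials of lower degree for the weight $(w^{\pm2};q)_\infty$ \cite{GR}.
The other factors, apart from the weight, contribute terms of degree $m_4/2$ in $b$ which have degree at most $m_4$ in $w+w^{-1}$.
A term with $x_1^{-m_1}x_2^{-m_2}x_3^{-m_3}$ thus has degree $d=(m_1+m_2+m_3+m_4)/2$.
By orthogonality it integrates to zero unless $m_1,m_2,m_3\le d$, in which case its width is at most $d$. \qed

\section{Proof of Theorems \ref{thm:dual} and \ref{thm:chain}}\label{sec:7}
\noindent
{\bf Proof of Theorem \ref{thm:dual}.}
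Substitute $p=a^2Bt^3/q$, and work with formal power series in $a,b_1,b_2,b_3$. Put
\[
\widehat{\mathcal{A}}=\mathcal{A}[t^{\pm1}][[a,b]],\qquad \widehat{\mathcal{G}}=\mathcal{G}[t^{\pm1}][[a,b]].
\]
By Lemma \ref{lem:hol} with $\rho=a^2t^3$, the function $f=\Phi(a;x)K(b;x)$ belongs to $\widehat{\mathcal{G}}$.
By \eqref{eq:J}, the function $J(a;b,ty)$ of $y$ belongs to $\widehat{\mathcal{A}}$. For $g\in\mathcal{A}$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:weak}
\int_{\T^2}(U_tg)\,f\,d\nu=\int_{\T^2}g(y^{-1})J(a;b,ty)\,d\mu(y)
\end{equation}
when $0<|t|<1$. The Taylor coefficients of both sides are Laurent polynomials in $t$, so \eqref{eq:weak} is an identity of formal series.

By Lemma \ref{lem:poly}, $U_{1/t}$ extends to a map $\widehat{\mathcal{A}}\to\widehat{\mathcal{G}}$.
At $a=b=0$ it sends $P_\lambda$ to $t^{-|\lambda|}Q_\lambda$.
By Lemma \ref{lem:basis} we can therefore solve $U_{1/t}h=f$ for $h\in\widehat{\mathcal{A}}$, degree by degree.
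Comparing \eqref{eq:Parseval} with \eqref{eq:weak}, we find
\[
\int_{\T^2}g(y^{-1})\big(h(y)-J(a;b,ty)\big)\,d\mu(y)=0\qquad(g\in\mathcal{A}).
\]
If $h-J$ were nonzero, its part of lowest degree would contradict the nondegeneracy of the pairing at $p=0$.
Hence $h(y)=J(a;b,ty)$. After the change of variables $y\to y^{-1}$, the equation $U_{1/t}h=f$ is \eqref{eq:dual} as an identity of formal series.

Now fix $|t|>1$. By Lemma \ref{lem:hol}, both sides of \eqref{eq:dual} are holomorphic in $(a,b)$ on the connected domain
\[
|at|<1,\quad |b_it|<1,\quad |a^2t^3|<1,\quad |a^2Bt^3|<|q|,
\]
which contains the origin. Their Taylor series agree, so they are equal.
Since $|a^2t^3|<1$ is equivalent to $|B|>|pq|$, this is the theorem. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:chain}.}
Suppose first that $|t_r|>1$ for all $r$. The hypotheses imply
\[
|pq|<|B|<|t_1|^{-3}<\cdots<|t_{n-1}|^{-3}.
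\]
Theorem \ref{thm:dual} then applies for $r=1,\ldots,n-1$ and gives
\[
\Phi(a_r;x)K(b^{(r)};x)=\int_{\T^2}J(a_r;b^{(r)},c^{(r)})\,K(b^{(r+1)};x)\,d\mu(y^{(r)}).
\]
Substitute these formulas successively into the left-hand side of \eqref{eq:chain}.
The integrand is continuous on a compact torus, so we may integrate over $x$ first.
By Theorem \ref{thm:main} this produces $J(a_n;b^{(n)},c)$, and \eqref{eq:chain} follows.

For fixed $p,q$, the balancing conditions define a coset of a connected algebraic torus: they determine $b_3$ and $c_3$, and each curve $a_r^2(t_r/t_{r-1})^3=pq$ is connected.
The inequalities in the theorem are linear in the logarithms of the moduli, so they cut out a connected open subset, on which both sides are holomorphic.
This subset contains points with all $|t_r|>1$. To get one, take $|t_1|>\cdots>|t_{n-1}|>1$ close to $1$, with $|b_i|=|a_1|$ and $|c_i|=|a_n|$.
The theorem follows by analytic continuation. \qed

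\end{document}
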